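\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amscd}
\usepackage{hyperref}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Gal}{Gal}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\F_p}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Free and Trivial Galois Cohomology: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Kummer extension $E/F$ of prime degree $p$, Lemire,
Min\'a\v{c} and Swallow characterized when $H^n(G_E,\Fp)$ is a free
or a trivial $\Fp[\Gal(E/F)]$-module, and studied how these
properties pass to higher degrees. We give a short proof of their
four main theorems. The only deep input is that Galois cohomology is
generated in degree one. For $p=2$, the two characterizations do not
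need this input.
\end{abstract}


\maketitle

\parskip=7pt plus 2pt minus 2pt

Fix a prime $p$, a field $F$ with a primitive $p$th root of unity
$\xi_p$, and an extension $E=F(\sqrt[p]{a})$ of degree $p$ with Galois
group $G$. For a field $L\supset F$ with absolute Galois group $G_L$,
put $H^n(L)=H^n(G_L,\Fp)$. The Kummer class of $f\in L^\times$ is
$(f)\in H^1(L)$, and $(f,g)$ stands for $(f)\cup(g)$. For
$x\in H^*(F)$, the kernel of $x\cup-$ on $H^n(F)$ is denoted by
$\ann_n x$.

This paper gives a new proof of four theorems of Lemire, Min\'a\v{c}
and Swallow \cite{LMS1} on the $\Fp[G]$-module $H^n(E)$. (Numbering and
comparisons refer to the arXiv version of \cite{LMS1}.) The first
theorem decides when this module is free.

\begin{theorem}\label{th:free}
Let $n\ge1$. For $p>2$, these four statements are equivalent:
\begin{enumerate}
\item $H^n(E)$ is free over $\Fp[G]$;
\item $\ann_{n-1}(a)=H^{n-1}(F)$;
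\item $\res\colon H^n(F)\to H^n(E)$ is injective;
\item $\cor\colon H^{n-1}(E)\to H^{n-1}(F)$ is surjective.
\end{enumerate}
For $p=2$, these four statements are equivalent:
\begin{enumerate}
\item $H^n(E)$ is free over $\F_2[G]$;
\item $\ann_{n-1}(a)=\ann_{n-1}(a,-1)$ and\\
      $H^n(F)=\cor H^n(E)+(a)\cup H^{n-1}(F)$;
\item $\ann_{n-1}(a)=\ann_{n-1}(a,-1)$ and\\
      $H^n(F)=\ann_n(a)+(a)\cup H^{n-1}(F)$;
\item $H^n(F)=\ann_n(a)\oplus(a)\cup H^{n-1}(F)$.
\end{enumerate}
\end{theorem}

Freeness passes to higher degrees under the hypothesis
\begin{equation}\tag{$*$}\label{eq:star}
p>2,\quad\text{or}\quad p=2\text{ and $a$ is a sum of two squares in $F$.}
\end{equation}

\begin{theorem}\label{th:freeher}
Assume \eqref{eq:star}, and let $H^n(E)$ be free over $\Fp[G]$ for some
$n\ge1$. Then for each $m\ge n$ the module $H^m(E)$ is free,
$\res\colon H^m(F)\to H^m(E)$ is injective, and
$\cor\colon H^m(E)\to H^m(F)$ is surjective.
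\end{theorem}

The third theorem decides when the action of $G$ is trivial.

\begin{theorem}\label{th:trivial}
Let $n\ge1$. For $p>2$, these three statements are equivalent:
\begin{enumerate}
\item $G$ acts trivially on $H^n(E)$;
\item $(\xi_p)\cup H^{n-1}(F)\subset(a)\cup H^{n-1}(F)$ and\\
      $\ann_n(a)=(a)\cup H^{n-1}(F)$;
\item $(\xi_p)\cup H^{n-1}(F)\subset(a)\cup H^{n-1}(F)$ and\\
      $H^n(E)=\res H^n(F)+(\sqrt[p]{a})\cup\res H^{n-1}(F)$.
\end{enumerate}
For $p=2$, these two statements are equivalent:
\begin{enumerate}
\item $G$ acts trivially on $H^n(E)$;
\item $\ann_n(a)\subset(a)\cup\ann_{n-1}(a,-1)$.
\end{enumerate}
If $p=2$ and \eqref{eq:star} holds, there is a class
$(\delta)\in H^1(E)^G$ with $\cor(\delta)=(a)$, and for any such class
a third equivalent statement is
\begin{enumerate}
\setcounter{enumi}{2}
\item $H^n(E)=\res H^n(F)+(\delta)\cup\res H^{n-1}(F)$.
\end{enumerate}
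\end{theorem}

Triviality passes to higher degrees with no extra hypothesis.

\begin{theorem}\label{th:trivher}
Let $G$ act trivially on $H^n(E)$ for some $n\ge1$. Then for each
$m\ge n$ it acts trivially on $H^m(E)$, and there is an exact sequence
\begin{multline*}
0\to\ann_{m-1}(a)\hookrightarrow H^{m-1}(F)\xrightarrow{(a)\cup-}H^m(F)\\
\xrightarrow{\res}H^m(E)\xrightarrow{\cor}(a)\cup\ann_{m-1}(a,\xi_p)\to0.
\end{multline*}
\end{theorem}

The proof in \cite{LMS1} takes place in Milnor $K$-theory. It quotes
three results from Voevodsky's work: the Bloch--Kato isomorphism,
Hilbert~90 for the integral groups $K_n$, and a four-term exact
sequence, the last as extended to arbitrary $F$ in \cite{LMS2}. It then
runs two inductions on the lengths of cyclic submodules. The criteria
can also be extracted from the full decomposition of $H^n(E)$ in
\cite{LMS2}, which rests on the same three results and a similar
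induction.

We quote only the surjectivity in the Bloch--Kato isomorphism, and we
use neither Milnor $K$-groups nor induction on lengths. In
section~\ref{se:bk}, one lemma about coefficient modules yields the
image and kernel of $\cor$ and the kernel of $\res$.
Section~\ref{se:nl} fixes notation and collects the module theory. In
section~\ref{se:free} we see that the direct sum condition of
Theorem~\ref{th:free}, stated there for $p=2$, characterizes freeness
for every $p$; Theorems~\ref{th:free} and~\ref{th:freeher} follow.
Theorems~\ref{th:trivial} and~\ref{th:trivher} are proved in
section~\ref{se:trivial}. We do not revisit the examples constructed in
\cite{LMS1}.

Several ingredients have earlier sources. Corollary~\ref{co:three} is
contained in a result of Positselski \cite[Proposition~2]{P}, and the
idea of deriving it from the lifting of classes modulo $p^2$ is his. In
place of his homotopies on four-term complexes and the accompanying
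diagram chases, we use a two-term permutation resolution. Such
resolutions are a familiar tool; see \cite{CTS,K,TW}. Lemire,
Min\'a\v{c}, Schultz and Swallow \cite{LMSS} use the formula for
$\ker\cor$ to study Hilbert~90 for $H^n(E)$, and they remark that for
$p=2$ Arason's sequence \cite{A} suffices for that purpose. They also
relate their results to freeness, but quote Theorem~\ref{th:free} to do
so. The submodule $W$ of section~\ref{se:nl}, and the use of the
Bass--Tate lemma \cite{BT} for heredity when $p=2$, come from
\cite{LMS1}.

\section{Bloch--Kato and Permutation Modules}\label{se:bk}

We use the following part of the Bloch--Kato conjecture, now a theorem
of Rost and Voevodsky.

\begin{theorem}[\cite{V1,V2}]\label{th:bk}
If a field $L$ contains a primitive $p$th root of unity, then the
$\Fp$-algebra $H^*(L)$ is generated by $H^1(L)$.
\end{theorem}

The other tools are standard (see \cite{NSW}): Kummer theory, Shapiro's
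lemma, the projection formula, and the relations $(f,1-f)=0$ and
$(f,-f)=0$.

Let $\sigma\in G$ send $\sqrt[p]{a}$ to $\xi_p\sqrt[p]{a}$. We identify
$\mu_p$ with $\Fp$ through $\xi_p$, so that $(a)$ is the character
$\sigma^j\mapsto j$. In $\Z[G]$ put
\[
t=\sigma-1,\qquad N=1+\sigma+\dots+\sigma^{p-1},
\]
and let $\varepsilon$ be the augmentation. The ring $R=\Fp[G]$ is
$\Fp[t]/(t^p)$, and $N=t^{p-1}$ in $R$. Write $M_i=R/t^iR$.

Shapiro's lemma identifies $H^n(G_F,R)$ with $H^n(E)$. The maps
$\varepsilon\colon R\to\Fp$ and $N\colon\Fp\to R$ then induce $\cor$ and
$\res$. Multiplication by $t$ on $R$ induces $\sigma^{\pm1}-1$, the sign
depending on conventions; in either case the image is $tH^n(E)$.

\begin{lemma}\label{le:key}
For $n\ge0$ and $1\le i\le p$, the $G$-map
\[
\pi_i\colon R\oplus\Fp\to M_i,\qquad (x,c)\mapsto x+ct^{i-1},
\]
induces a surjection on $H^n(G_F,-)$.
\end{lemma}

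\begin{proof}
The maps $\pi_1$ and $\pi_p$ are split surjections, so assume $1<i<p$.
Let $P=\Z[G]\oplus\Z$, with generators $e=(1,0)$ and $f=(0,1)$, and let
$Q$ be the image of the $G$-endomorphism
\[
e\mapsto t^{i-1}e-f,\qquad f\mapsto Ne
\]
of $P$. Eliminating $f$, which is killed by $t$, gives
$P/Q=\Z[G]/(N,t^i)$. In the cyclotomic ring $\Z[G]/(N)$ the prime $p$ is
a multiple of $t^{p-1}$. Hence $pP\subset Q$ and $P/Q=M_i$, and the
projection $P/pP\to P/Q$ is $\pi_i$. An endomorphism of a lattice with
finite cokernel is injective, so $Q\cong P$.

Multiplication by $p$ gives a map of exact sequences of
$(\Z/p^2)[G]$-modules, bijective on the left:
\[
\begin{CD}
0@>>>Q/pQ@>>>P/pQ@>>>M_i@>>>0\\
@.@V{p}V{\cong}V@V{p}VV@V{p}VV\\
0@>>>pQ/p^2Q@>>>Q/p^2Q@>>>Q/pQ@>>>0.
\end{CD}
\]
Tensor the diagram with $T=\mu_{p^2}^{\otimes n}$, where $T=\Z/p^2$ if
$n=0$. The rows stay exact, and the modules killed by $p$ are unchanged,
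because $T/pT=\Fp$.

For $L=E$ and $L=F$ the map $H^n(G_L,T)\to H^n(L)$ is surjective.
Indeed, Kummer classes lift to $H^1(G_L,\mu_{p^2})$, so their products
lift, and the products span $H^n(L)$ by Theorem~\ref{th:bk}. Since
$Q\cong\Z[G]\oplus\Z$, Shapiro's lemma shows that the connecting map of
the lower row vanishes on $H^n(G_F,Q/pQ)$. As the left arrow is
bijective, the connecting map of the upper row vanishes on
$H^n(G_F,M_i)$. Thus $(P/pQ)\otimes T\to M_i$ is surjective on $H^n$, and
this map factors through $\pi_i$.
\end{proof}

\begin{corollary}\label{co:three}
For every $n\ge0$:
\begin{enumerate}
\item[(i)] $\cor H^n(E)=\ann_n(a)$;
\item[(ii)] the kernel of $\res$ on $H^{n+1}(F)$ is $(a)\cup H^n(F)$;
\item[(iii)] the kernel of $\cor$ on $H^n(E)$ is $tH^n(E)+\res H^n(F)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i). Since $\sigma^j-1=jt$ in $M_2$, the connecting map of
\begin{equation}\label{eq:M2}
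0\to\Fp\xrightarrow{t}M_2\to\Fp\to0
\end{equation}
is, up to sign, the cup product with $(a)$. So $\ann_n(a)$ is the image
of $H^n(G_F,M_2)$ in $H^n(F)$. By Lemma~\ref{le:key} the image is
unchanged if we precompose with $\pi_2$. The composite is
$(x,c)\mapsto\varepsilon(x)$, which gives $\cor H^n(E)$.

(ii). The kernel is the image of the connecting map $\partial$ of
\[
0\to\Fp\xrightarrow{N}R\to M_{p-1}\to0.
\]
As $\partial$ kills the classes coming from $R$, Lemma~\ref{le:key} shows
that its image is unchanged if we pull the sequence back along
$t^{p-2}\colon\Fp\to M_{p-1}$. The pullback has middle term
$t^{p-2}R\cong M_2$ and is the sequence \eqref{eq:M2}.

(iii). By the sequence
\[
0\to M_{p-1}\xrightarrow{t}R\xrightarrow{\varepsilon}\Fp\to0,
\]
the kernel is the image of $H^n(G_F,M_{p-1})$. By Lemma~\ref{le:key} we
may precompose with $\pi_{p-1}$, and the composite is
$(x,c)\mapsto tx+cN$.
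\end{proof}

For $p=2$ only the split cases of Lemma~\ref{le:key} occur, and
Corollary~\ref{co:three} amounts to Arason's sequence. This is why
Theorems~\ref{th:free} and~\ref{th:trivial} will not depend on
Theorem~\ref{th:bk} when $p=2$.

\section{Notation and Two Lemmas}\label{se:nl}

From now on $n\ge1$, and we abbreviate
\[
V=H^n(E),\qquad A=\ann_n(a),\qquad B=(a)\cup H^{n-1}(F).
\]
Corollary~\ref{co:three} says that in degree $n$
\begin{equation}\label{eq:three}
\cor V=A,\qquad\ker\res=B,\qquad\ker\cor=tV+\res H^n(F).
\end{equation}
Recall also that $\res\circ\cor=N$ on $V$. From $(a,a)=(a,-1)$ we get
\begin{equation}\label{eq:cap}
A\cap B=(a)\cup\ann_{n-1}(a,-1).
\end{equation}

Hypothesis \eqref{eq:star} forces $(a,-1)=0$. For odd $p$ this is because
$(-1)=0$. For $p=2$, write $a=x^2+y^2$. Then $xy\ne0$, since $a$ is not a
square, and $(a,-1)=(a/x^2,1-a/x^2)=0$. Hence
\begin{equation}\label{eq:BA}
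(a,a)=0\quad\text{and}\quad B\subset A\qquad\text{under \eqref{eq:star}.}
\end{equation}

\subsection{Free Modules}

The first lemma is standard. We include a proof because our modules need
not be finitely generated.

\begin{lemma}\label{le:mod}
Let $M$ be an $R$-module.
\begin{enumerate}
\item[(i)] If $M=M'+tM$ for a submodule $M'$, then $M=M'$.
\item[(ii)] $M$ is free if and only if the kernel of $N$ on $M$ is $tM$.
In that case $M^G=NM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). On $M/M'$ the operator $t$ is both surjective and nilpotent.

(ii). Both equalities hold in $R$, hence in every free module.
Conversely, suppose $\ker N=tM$. Lifting a basis of $M/tM$ gives a map
$\rho\colon X\to M$ from a free module that induces $X/tX\cong M/tM$. It
is surjective by (i). If $\ker\rho\ne0$, then $\ker\rho$ contains a
nonzero element killed by $t$, which has the form $Nx$ with $x\in X$. Then
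$\rho(x)\in\ker N=tM$, so $x\in tX$ and $Nx=0$, a contradiction.
\end{proof}

\subsection{A Submodule of $H^n(E)$}\label{ss:W}

Assume \eqref{eq:star}, and choose $\delta\in E^\times$ with
$\cor(\delta)=(a)$ as follows. If $p>2$, take $\delta=\sqrt[p]{a}$; then
$t(\delta)=\res(\xi_p)$. If $p=2$, take any such $\delta$. One exists by
Corollary~\ref{co:three}(i), since $(a,a)=0$, and its class is
$G$-invariant, since $t(\delta)=N(\delta)=\res(a)=0$. Put
\[
W=\res H^n(F)+(\delta)\cup\res H^{n-1}(F).
\]
Then
\begin{equation}\label{eq:tW}
tW=\begin{cases}
\res\bigl((\xi_p)\cup H^{n-1}(F)\bigr),&p>2,\\
0,&p=2.
\end{cases}
\end{equation}
In particular $W$ is an $R$-submodule of $V$.

\begin{lemma}\label{le:W}
Under \eqref{eq:star}, we have $V=W$ if and only if $A=B$.
\end{lemma}

\begin{proof}
We have $\cor V=A$, and $\cor W=B$ by the projection formula. So $V=W$
implies $A=B$. Conversely, if $A=B$, then
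$V=W+\ker\cor=W+tV$ by \eqref{eq:three}, and Lemma~\ref{le:mod}(i) gives
$V=W$.
\end{proof}

\section{When is $H^n(E)$ Free?}\label{se:free}

One criterion covers all primes.

\begin{proposition}\label{pr:free}
The $R$-module $V$ is free if and only if $H^n(F)=A\oplus B$.
\end{proposition}

\begin{proof}
On $V$ we have
\[
tV\subset\ker\cor\subset\ker N.
\]
Since $N=\res\circ\cor$, \eqref{eq:three} shows that the second inclusion
is an equality exactly when $A\cap B=0$.

If $V$ is free, then $\ker N=tV$, so $A\cap B=0$. Moreover
$\res H^n(F)\subset V^G=NV=\res A$, so $H^n(F)=A+B$.

If $H^n(F)=A\oplus B$, then
\[
\ker N=\ker\cor=tV+\res A=tV+NV=tV,
\]
and $V$ is free by Lemma~\ref{le:mod}(ii).
\end{proof}

\begin{corollary}\label{co:free}
Under \eqref{eq:star}, $V$ is free if and only if $B=0$. In that case
$(a)\cup H^k(F)=0$ for all $k\ge n-1$.
\end{corollary}

\begin{proof}
If $V$ is free, then $B=A\cap B=0$ by \eqref{eq:BA}. If $B=0$, then $(a)$
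kills $H^{n-1}(F)$, and by Theorem~\ref{th:bk} it kills $H^k(F)$ for all
$k\ge n-1$. In particular $A=H^n(F)$, so $V$ is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:free}]
Let $p>2$. Statement (2) says that $B=0$. It is equivalent to (1) by
Corollary~\ref{co:free}, and to (3) and (4) by parts (ii) and (i) of
Corollary~\ref{co:three}.

Let $p=2$. Statements (1) and (4) are equivalent by
Proposition~\ref{pr:free}, and (2) and (3) are equivalent because
$\cor V=A$. By \eqref{eq:cap}, the equality
$\ann_{n-1}(a)=\ann_{n-1}(a,-1)$ means that $A\cap B=0$, so statements
(3) and (4) are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:freeher}]
Let $m\ge n$. By Corollary~\ref{co:free}, $(a)$ kills $H^{m-1}(F)$ and
$H^m(F)$. The first fact makes $H^m(E)$ free, by the same corollary, and
makes $\res$ injective in degree $m$, by Corollary~\ref{co:three}(ii).
The second makes $\cor$ surjective in degree $m$, by
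Corollary~\ref{co:three}(i).
\end{proof}

\section{When is $H^n(E)$ Trivial?}\label{se:trivial}

Since $NV=\res A$ and $\ker\res=B$, we have for every $p$
\begin{equation}\label{eq:NV}
NV=0\iff A\subset B.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:trivial}]
Let $p>2$. Statements (2) and (3) are equivalent by Lemma~\ref{le:W}. By
\eqref{eq:tW} and $\ker\res=B$, statement (3) says that $tW=0$ and $V=W$,
which implies $tV=0$. Conversely, let $tV=0$. Then $tW=0$ and $NV=0$. So
$A=B$ by \eqref{eq:NV} and \eqref{eq:BA}, and $V=W$ by Lemma~\ref{le:W}.

Let $p=2$. Now $t=N$ on $V$, so by \eqref{eq:NV} the action is trivial
exactly when $A\subset A\cap B$. By \eqref{eq:cap} this is statement (2).
Suppose also that \eqref{eq:star} holds. The class $(\delta)$ was found in
section~\ref{ss:W}. Since $B\subset A$, the action is trivial exactly when
$A=B$, and by Lemma~\ref{le:W} this is statement (3).
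\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:trivher}]
Let $S$ be the quotient of the graded ring $H^*(E)$ by the ideal generated
by $\res H^1(F)$. We claim that $S^{n+1}=0$. By Theorem~\ref{th:bk}, $S$ is
generated by $S^1$, so it is enough to find $k$ with $1\le k\le n+1$ and
$S^k=0$.

Let $p>2$, so that $V=W$ by Theorem~\ref{th:trivial}. By
Theorem~\ref{th:bk}, $\res H^j(F)$ maps to zero in $S$ for all $j\ge1$. If
$n\ge2$, this gives $S^n=0$. If $n=1$, then $S^1$ is spanned by
$(\delta)$, whose square is zero, and so $S^2=0$.

Let $p=2$. The argument of Bass and Tate shows that $S^2=0$, as follows.
The space $S^1$ is spanned by the classes of the elements $\sqrt a+c$
with $c\in F$. Let $u,v$ be two such elements. If $u=v$, then $(u,-v)=0$.
Otherwise $d=u-v$ lies in $F^\times$, and $(u/d,-v/d)=0$ because the two
entries sum to $1$. In both cases $(u,v)$ maps to zero in $S$.

The claim means that $H^{n+1}(E)$ is spanned by products
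$x\cup\res(f)$ with $x\in V$ and $f\in F^\times$. These are
$G$-invariant. By induction, $G$ acts trivially on $H^m(E)$ for all
$m\ge n$.

It now suffices to check the exact sequence for $m=n$. Exactness at the
first two terms holds by definition, and exactness at $H^n(F)$ and
$H^n(E)$ is \eqref{eq:three} with $tV=0$. By \eqref{eq:NV} and
\eqref{eq:cap},
\[
\cor V=A=A\cap B=(a)\cup\ann_{n-1}(a,-1).
\]
For $p=2$ this is the required image, as $\xi_2=-1$. For $p>2$,
Theorem~\ref{th:trivial} gives
$(a,\xi_p)\cup H^{n-1}(F)\subset(a)\cup B=0$. Hence
$\ann_{n-1}(a,\xi_p)=H^{n-1}(F)=\ann_{n-1}(a,-1)$, and the image is again
the required one.
\end{proof}

\end{document}
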